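\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\df}{def}

\title{\textbf{The Secret-Key Rate with Two-Way Public Discussion\\
Is NP-Hard to Approximate}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The secret-key rate $S(P)$ of a finite source $P=P_{XYZ}$ is the largest rate at
which two parties, who observe $X$ and $Y$ and may exchange any number of public
messages, can produce a key hidden from an eavesdropper who observes $Z$. No
formula for $S(P)$ is known, nor a finite test for its positivity. We prove that,
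for every constant $K$, it is NP-hard to distinguish $S(P)\ge K$ from $S(P)=0$.
On the no-instances the rate remains zero when one party may choose the symbols
$X$ adaptively, so the result also covers wiretap channels with public
discussion. Thus deciding whether key agreement is possible is NP-hard, and so
is approximating either rate within any factor or any additive constant. Unless
NP has quasi-polynomial algorithms, an additive error of $(\log N)^{1-\delta}$ is
also out of reach, where $N$ is the size of the table. The reduction builds
$P_{XY}$ from rank-one matrices with overlapping rectangular supports. A
satisfying assignment selects a rectangle on which a small perturbation yields a
key. For a formula that is far from satisfiable, the eavesdropper's channel is
less noisy than the index of the decomposition, and this excludes all
interactive protocols.
\end{abstract}

\noindent\textbf{Index Terms.} Secret-key agreement, public discussion,
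advantage distillation, less noisy channels, conditional independence,
NP-hardness.

\section{Introduction}

When can two parties turn correlated observations into a secret, if everything
they say is overheard? Maurer~\cite{Maurer} and Ahlswede and Csisz\'ar~\cite{AC}
gave the question its standard form. Alice, Bob and Eve observe independent
repetitions of $X$, $Y$ and $Z$, and Alice and Bob talk over an authenticated
public channel. The best achievable key rate satisfies
\begin{equation}\label{eq:basic}
H(X\mid Z)-H(X\mid Y)\;\le\;S(P)\;\le\;I(X;Y\mid Z).
\end{equation}
If only Alice speaks, the rate has a single-letter expression~\cite{AC}.
Interaction changes the problem: Maurer showed that it can produce a key even
when Eve's observation is better than those of both parties. With interaction,
the value of $S(P)$ has been unknown since 1993.

Even the question whether $S(P)>0$ has no satisfactory answer. Maurer and
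Wolf~\cite{MW99} introduced the intrinsic information as an upper bound and asked
whether its positivity suffices for key agreement. Pauwels, Gisin and
Renner~\cite{PGR} have recently shown that it does not. Orlitsky and
Wigderson~\cite{OW}, and later Gohari, G\"unl\"u and Kramer~\cite{GGK},
characterized positivity by conditions on sets of sequences of unbounded length.
General upper and lower bounds on the rate were given by Gohari and
Anantharam~\cite{GA}.

\subsection{The computational status of key agreement}

These works leave open whether an efficient criterion, or an efficient
approximation of $S(P)$, exists. Hardness is known for other information
quantities. It holds for the capacity region of multiple access
channels~\cite{LALS}. Bruno and Vaccaro proved it for Wyner's common information
and the common entropy~\cite{BV1}, and for the information bottleneck and the
privacy funnel~\cite{BV2}, with inverse-polynomial gaps. Each of these quantities
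is given by a finite-dimensional optimization, which a reduction can analyse. No
such description of $S(P)$ is available, so a reduction must control protocols of
every block length and with any number of rounds. To our knowledge, no hardness
result was known for $S(P)$ or for its positivity.

\subsection{Results of this paper}

Theorem~\ref{thm:main} states that it is NP-hard to tell a source with $K$ bits
of key per sample from a source with none, for any constant $K$.

In outline, the proof resembles one in~\cite{BV1}. There, a variable that makes $X$ and
$Y$ conditionally independent is viewed as a decomposition of their joint table
into rank-one matrices with rectangular supports. The trivial solution is shown
to be exactly optimal unless a suitable rectangle exists, and such a rectangle
gives a strict improvement through a small perturbation. We prove a dichotomy of
this kind for key agreement, where the trivial solution has rate zero.

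The two sides of the dichotomy use known tools: Maurer's repetition protocol, in
the form given in~\cite{GGK}, and a converse based on the less noisy
order~\cite[Proposition~1]{GGK}, which is also used in~\cite{PGR}. Our
contribution is a family of sources on which the thresholds of these two tools
agree to first order, and on which satisfiability decides which tool applies.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} gives the definitions, the main statements and the two
tools. Section~\ref{sec:construction} constructs the source.
Sections~\ref{sec:yes} and~\ref{sec:no} treat yes-instances and no-instances.
Section~\ref{sec:proof} completes the proofs, and Section~\ref{sec:open} lists
some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and secret-key rates}

Logarithms are binary, and a \emph{sign} is an element of $\{-1,+1\}$. A
\emph{source} is a distribution $P=P_{XYZ}$ on finite alphabets, with $P_X$ of
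full support. We write $T=(X,Y)$, and $\mathcal T$ for the support of $P_{XY}$.

In the \emph{source model}, the parties observe $n$ independent samples of $P$.
Alice and Bob have independent private randomness, exchange any finite number of
public messages with transcript $F$, and output keys $K_A,K_B$ in a set of size
$2^{O(n)}$. A rate $R$ is achievable if, as $n\to\infty$,
\[
\Pr(K_A\ne K_B)\to0,\qquad I(K_A;Z^n,F)=o(n),\qquad H(K_A)\ge nR-o(n).
\]
The supremum of the achievable rates is $S(P)$. In the \emph{channel model},
Alice chooses each $X_i$ from her randomness and the earlier messages, the pair
$(Y_i,Z_i)$ is drawn from $P_{YZ\mid X}$, and messages may be exchanged between
channel uses. The corresponding supremum is $C(P)$. Alice may draw her inputs
from $P_X$, so $S(P)\le C(P)$. Requiring strong secrecy does not lower
$S(P)$~\cite{MW00}, so our results hold for that notion too.

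\subsection{Computational model and main results}

A source is given as a complete table of $N$ rational numbers in binary.

\begin{theorem}\label{thm:main}
For every constant $K>0$ there is a deterministic polynomial-time algorithm that
maps a Boolean formula to a source $P$ such that
\begin{enumerate}
\item if the formula is satisfiable, then $C(P)\ge S(P)\ge K$;
\item otherwise, $C(P)=S(P)=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:approx}
The following hold for $S(P)$, and also for $C(P)$.
\begin{enumerate}
\item[(a)] It is NP-hard to decide whether the rate is positive, to approximate
it within any multiplicative factor, and to approximate it within any additive
constant.
\item[(b)] For every $\delta\in(0,1)$, no polynomial-time algorithm approximates
it within additive error $(\log N)^{1-\delta}$, unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(2^{\mathrm{polylog}\,n})$.
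\end{enumerate}
\end{corollary}

Both rates lie in $[0,\log N]$, so the exponent in (b) cannot be raised to $1$.

\subsection{Admissible auxiliaries and a converse}

As in~\cite{BV1}, a finite random variable $J$, jointly distributed with the
source, is \emph{admissible} if $X$ and $Y$ are independent given $J$. For a
distribution $\nu$ on $\mathcal T$, the symbol $\E_\nu$ refers to drawing $T$
from $\nu$ and then $(J,Z)$ from $P_{JZ\mid T}$.

The next lemma combines the converse of~\cite{GGK} with the second-order
description of the less noisy order~\cite{vD,MP}. We include a proof, which also
covers the channel model.

\begin{lemma}\label{lem:converse}
Let $J$ be admissible. Suppose that, for every $\nu$ of full support on
$\mathcal T$ and every real function $\phi=\phi(T)$,
\begin{equation}\label{eq:ln}
\E_\nu\bigl[\E_\nu(\phi\mid J)^2\bigr]\le\E_\nu\bigl[\E_\nu(\phi\mid Z)^2\bigr].
\end{equation}
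Then $C(P)=0$.
\end{lemma}

\begin{proof}
Let $\Phi(\nu)=H(Z)-H(J)$, computed with $T\sim\nu$. If $\E_\nu\phi=0$, the
second derivative of $\Phi$ in the direction $\nu\phi$ equals the left side
of~\eqref{eq:ln} minus the right side, divided by $\ln2$. So $\Phi$ is concave.
Hence, for any Markov chain $U-T-(J,Z)$ with this channel from $T$ to $(J,Z)$,
\begin{equation}\label{eq:ln2}
I(U;Z)-I(U;J)=\Phi(\E\,\nu_U)-\E\,\Phi(\nu_U)\ge0,
\end{equation}
where $\nu_U$ is the conditional law of $T$ given $U$.

Take a protocol in the channel model, and at each use draw $(J_i,Y_i,Z_i)$ from
$P_{JYZ\mid X}$. Alice and Bob see neither $J_i$ nor $Z_i$. Therefore, given
$T^n$ and their private randomness, the pairs $(J_i,Z_i)$ are independent, with
laws $P_{JZ\mid T}(\cdot\mid T_i)$. Applying~\eqref{eq:ln2} conditionally on
$(F,Z_{<i},J_{>i})$ gives
\[
I(K_A;Z_{<i},J_{\ge i}\mid F)\le I(K_A;Z_{\le i},J_{>i}\mid F).
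\]
Chaining these inequalities, we get $H(K_A\mid Z^n,F)\le H(K_A\mid J^n,F)$.

Admissibility means that $P(j,y\mid x)=P(j\mid x)P(y\mid j)$. For fixed $J^n$ and
$F$, the probability of an execution thus factors into a function of Alice's
randomness and a function of Bob's randomness and $Y^n$. So $K_A$ and $K_B$ are
independent given $(J^n,F)$. By Fano's inequality,
\[
H(K_A\mid J^n,F)=H(K_A\mid J^n,F,K_B)\le H(K_A\mid K_B)=o(n).
\]
With the secrecy requirement, this gives $H(K_A)=o(n)$.
\end{proof}

\subsection{Advantage distillation}

Let $A,B$ be uniform signs with $\E[AB]=\rho\in(0,1)$. Let $L$ reveal $A$ with
probability $\eps$, reveal $B$ with probability $\eps$, reveal both with
probability $\xi$, and reveal nothing otherwise. The case is chosen independently
of $(A,B)$ and is recorded in $L$. Write $S_0(\rho,\eps,\xi)$ for the secret-key
rate of the source $(A,B,L)$. The following is an instance of the positivity
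criterion of~\cite{GGK}.

\begin{lemma}\label{lem:distill}
If $2\eps(1+\rho)^2+4\xi<4\rho$, then $S_0(\rho,\eps,\xi)>0$.
\end{lemma}

\begin{proof}
For a small $\eta>0$, Alice replaces $A$ by a random sign of conditional mean
$\eta A$, and Bob independently replaces $B$ by one of conditional mean $\eta B$.
Let $p(\cdot,\cdot,l)$ be the joint law of the two new signs and $L$. Each of the
two disagreeing pairs of signs has probability $p_0=(1-\eta^2\rho)/4$, and
\[
4p(\pm,\pm,l)=\E\bigl[(1+\eta^2AB)\mathbf1_{L=l}\bigr]
\pm\eta\,\E\bigl[(A+B)\mathbf1_{L=l}\bigr],
\]
where the signs are taken equal. Put $\Gamma=\sum_l\sqrt{p(+,+,l)\,p(-,-,l)}$.
Expanding the square roots,
\[
4\Gamma=1+\eta^2\rho-\tfrac12\eta^2\,\E\bigl[\E(A+B\mid L)^2\bigr]+O(\eta^4).
\]
The expectation here equals $2\eps(1+\rho)^2+\xi(2+2\rho)$, which is less than
$4\rho$. Fix $\eta$ so small that $\Gamma>p_0$.

Take a block of $2\ell$ samples. Each party announces whether its new signs form
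one of the two strings $+^\ell-^\ell$ and $-^\ell+^\ell$; let $F$ be these
announcements. If both say yes, let $A^*$ and $B^*$ be the first signs of their
strings. Otherwise put $A^*=B^*=0$. Since $\Pr(A^*\ne B^*)=2p_0^{2\ell}$, we have
$H(A^*\mid B^*,F)=O(\ell p_0^{2\ell})$.

Suppose that $A^*=B^*\ne0$ and that the two halves of $L^{2\ell}$ have the same
empirical distribution. Given this event and $L^{2\ell}$, the two values of $A^*$
are equally likely. For an empirical distribution $\pi$, let $\Gamma_\pi$ be the
sum of $\prod_i\sqrt{p(+,+,l_i)\,p(-,-,l_i)}$ over the strings of length $\ell$
with that distribution. The event has probability $2\sum_\pi\Gamma_\pi^2$, and
$\sum_\pi\Gamma_\pi=\Gamma^\ell$. As $L$ has at most nine values, the
Cauchy--Schwarz inequality gives
\[
H(A^*\mid L^{2\ell},F)\ge2\,\Gamma^{2\ell}/(\ell+1)^9 .
\]
For large $\ell$ this exceeds $H(A^*\mid B^*,F)$. The lower bound
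in~\eqref{eq:basic}, applied to the blocks, finishes the proof.
\end{proof}

\section{The reduction}\label{sec:construction}

\subsection{Outline}

We turn a formula into a system of constraints that is invariant under negation
of all signs. Each party receives a constraint and a local solution of it. The
two constraints share a node, and the two local solutions are weakly correlated
at that node, with $\rho=\beta^2$. With probability $\eps$, Eve learns the symbol
of a given party.

If the system has a global solution, the parties keep only the samples that agree
with it or with its negation. Lemma~\ref{lem:distill} then gives a key for $\eps$
almost as large as $2\beta^2$. If the formula is far from satisfiable, we show
that~\eqref{eq:ln} already holds when $\eps$ is a constant factor below
$2\beta^2$. For this purpose Eve also receives some consistency tests, which
carry no information on the samples kept in the first case.

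\subsection{Symmetric constraint systems}

We use the following form of the PCP theorem.

\begin{theorem}[Feige~\cite{Feige}]\label{thm:feige}
There are a constant $\gamma>0$ and a polynomial-time reduction from
satisfiability to $3$-CNF formulas, with three distinct variables in each clause
and five occurrences of each variable, with the following property. Satisfiable
formulas are mapped to satisfiable ones. Unsatisfiable formulas are mapped to
formulas in which every assignment falsifies at least a fraction $\gamma$ of the
clauses.
\end{theorem}

We call the two kinds of output \emph{yes-instances} and \emph{no-instances}. Let
the formula have $m$ clauses. In polynomial time we can construct a
bounded-degree expander on $\{1,\dots,m\}$; see~\cite{Dinur}. All we need is that
its degree is bounded by an absolute constant and that, for every $y\in\R^m$ with
mean $\bar y$,
\begin{equation}\label{eq:expander}
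\sum_i(y_i-\bar y)^2\lesssim\sum_{\text{edges }ij}(y_i-y_j)^2 .
\end{equation}
From now on, the constants in $\lesssim$ and $O(\cdot)$ are absolute. In
particular, they do not depend on the formula, or on the objects $\beta$, $\nu$
and $\phi$ that appear below.

The \emph{nodes} of our system are the variables of the formula and one new node
$z_i$ for each clause. For a real vector $x$ indexed by the nodes, the value of a
literal $v$ is $x_v$ and the value of $\neg v$ is $-x_v$. There are two kinds of
constraints on sign vectors.
\begin{itemize}
\item The \emph{clause constraint} $s_i$ involves $z_i$ and the three variables
of clause $i$. It requires that the values $\lambda_1,\lambda_2,\lambda_3$ of the
three literals and the value $x_{z_i}$ are not all equal.
\item For each edge $ij$ of the expander, an \emph{equality constraint} requires
$x_{z_i}=x_{z_j}$.
\end{itemize}
Tying copies together along an expander is the device of~\cite{PY}.

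We write $w\in s$ if the constraint $s$ involves the node $w$, and
$\Sat(s)\subseteq\{\pm1\}^s$ for the set of local solutions of $s$. This set is
closed under negation and has $14$ or $2$ elements. Let $N_w$ be the set of
constraints that involve $w$, and put $d_w=|N_w|$. Then $2\le d_w\lesssim1$. A
yes-instance has a \emph{global solution} $\alpha$: give the value $-1$ to the
true variables and $+1$ to all other nodes.

On no-instances we need a statement about real vectors. Define a norm on $\R^s$
by
\[
\|x\|_s=
\begin{cases}
\max\bigl\{\|x\|_\infty,\ \tfrac12|\lambda_1+\lambda_2+\lambda_3+x_{z_i}|\bigr\},
 &s=s_i,\\[2pt]
\|x\|_\infty+|x_{z_i}-x_{z_j}|,&s\text{ the equality constraint of }ij.
\end{cases}
\]
Then $\|x\|_\infty\le\|x\|_s\le2\|x\|_1$, and $\|a\|_s=1$ for every
$a\in\Sat(s)$. For a vector $x$ indexed by all the nodes, with restriction $x|_s$
to $s$, put
\[
\df_s(x)=\bigl\|x|_s\bigr\|_s-\min_{w\in s}|x_w|\;\ge\;0 .
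\]

\begin{lemma}\label{lem:robust}
On a no-instance, every real vector $x$ satisfies
$\sum_wx_w^2\lesssim\sum_s\df_s(x)^2$.
\end{lemma}

\begin{proof}
Let $\Delta=\sum_s\df_s(x)^2$, and let $\bar x$ be the mean of the numbers
$x_{z_i}$. Replacing $x$ by $-x$ if necessary, assume $\bar x\ge0$. Put
$e_i=\df_{s_i}(x)+|x_{z_i}-\bar x|$. The defect of an equality constraint is at
least $|x_{z_i}-x_{z_j}|$, so~\eqref{eq:expander} gives
$\sum_ie_i^2\lesssim\Delta$.

The defect of $s_i$ is at least $\max_{w\in s_i}|x_w|-\min_{w\in s_i}|x_w|$.
Hence $\bigl||x_w|-\bar x\bigr|\le e_i$ for $w\in s_i$. Every node lies in a
clause constraint, so
\begin{equation}\label{eq:norm}
\sum_wx_w^2\lesssim m\bar x^2+\Delta .
\end{equation}

Declare a variable $v$ true if $x_v<0$, and let clause $i$ be falsified by this
assignment. Its three literals then have nonnegative values. If $x_{z_i}<0$, we
have $\bar x\le e_i$. Otherwise $\|x|_{s_i}\|_{s_i}\ge2\min_{w\in s_i}|x_w|$, and
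\[
e_i\ge\df_{s_i}(x)\ge\min_{w\in s_i}|x_w|\ge\bar x-e_i .
\]
In both cases $\bar x\le2e_i$. At least $\gamma m$ clauses are falsified, so
$m\bar x^2\lesssim\Delta$. Substituting in~\eqref{eq:norm} proves the lemma.
\end{proof}

\subsection{The source}

The construction has positive rational parameters $\beta\le1/4$, $\eps$ and
$\xi$, with $2\eps+\xi\le1/4$. They are fixed in Section~\ref{sec:proof}.

Draw a node $W$, with $\Pr(W=w)$ proportional to $d_w^2$, and an independent
uniform sign $\sigma$. Given $J=(W,\sigma)$, draw $X=(s,a)$ by choosing $s$
uniformly from $N_W$ and then $a\in\Sat(s)$ with probability
\[
\frac{1+\beta\sigma a_W}{|\Sat(s)|}.
\]
These probabilities sum to one because $\Sat(s)$ is closed under negation. Draw
$Y=(s',a')$ independently by the same rule. Thus $J$ is admissible.

We call $\Pi=(s,s')$ the \emph{position}. The rank-one component of $P_{XY}$ with
index $(w,\sigma)$ occupies the positions in the rectangle $N_w\times N_w$. These
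rectangles overlap: a \emph{diagonal} position $(s,s)$ lies in the rectangle of
every node of $s$.

The probability of $(w,s,s')$ is the same for all triples with $w\in s\cap s'$.
Bayes' rule therefore gives, for $w\in s\cap s'$,
\begin{align}
\Pr(W=w\mid T)&=\frac{1+\beta^2a_wa'_w}{\sum_{v\in s\cap s'}(1+\beta^2a_va'_v)},
\label{eq:postW}\\
\E[\sigma\mid T,W=w]&=\frac{\beta(a_w+a'_w)}{1+\beta^2a_wa'_w}
=\frac{\beta(a_w+a'_w)}{1+\beta^2}.\label{eq:postsigma}
\end{align}
The last equality holds because the numerator vanishes unless $a_w=a'_w$.

Eve's observation $Z$ consists of $W$, an independently chosen mode, and the data
of that mode.
\begin{enumerate}
\item With probability $1/4$, she receives $\Pi$.
\item With probability $1/4$, she receives \emph{Alice's test}. This is a
position $p$, chosen uniformly from $N_W\times N_W$ with fresh randomness,
together with a random sign $\tau$ of conditional mean
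\[
a_W\bigl(\mathbf1_{\Pi=p}-d_W^{-2}\bigr).
\]
With probability $1/4$, she receives \emph{Bob's test}, defined with $a'_W$ in
place of $a_W$.
\item With probability $\eps$, she receives $(\Pi,X)$. With probability $\eps$,
she receives $(\Pi,Y)$.
\item With probability $\xi$, she receives $(X,Y)$.
\item Otherwise, she receives no further data.
\end{enumerate}
All three alphabets have size $O(m)$. For fixed parameters, the table $P$ is
rational and can be written down in polynomial time.

\section{A rectangle that yields a key}\label{sec:yes}

\begin{lemma}\label{lem:yes}
On a yes-instance, $S(P)\ge S_0(\beta^2,\eps,\xi)/49$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a global solution. If Alice's symbol has the form
$(s,A\,\alpha|_s)$ for a sign $A$, she accepts it with probability
$|\Sat(s)|/14$. She rejects all other symbols. Bob acts in the same way and
obtains a sign $B$. They announce their decisions and keep the samples accepted
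by both, which lie in a rectangle determined by $\alpha$.

Given $(W,\sigma,s)$, Alice accepts with sign $A$ with probability
$(1+\beta\sigma\alpha_WA)/14$. Average over $\sigma$. Given $W=w$, the
probability that the position is a given element of $N_w\times N_w$, and that
both parties accept with signs $A$ and $B$, equals
\[
\frac1{d_w^2}\cdot\frac{1+\beta^2AB}{196}.
\]
So a sample is kept with probability $1/49$. On a kept sample, $A$ and $B$ are
uniform with $\E[AB]=\beta^2$. The pair $(W,\Pi)$ is independent of $(A,B)$, and
$\Pi$ is uniform on $N_W\times N_W$ given $W$.

Consider Eve's view of a kept sample. In modes 1 and 5 it is independent of
$(A,B)$. In Alice's test, the mean of $\tau$ given $(W,p,A,B)$ is
\[
\alpha_WA\,\bigl(\Pr(\Pi=p\mid W,p)-d_W^{-2}\bigr)=0,
\]
and the same holds in Bob's test. So mode 2 is also independent of $(A,B)$. In
modes 3 and 4 her data are determined by $(W,\Pi)$ together with $A$, with $B$,
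or with both.

Her view can thus be generated from the variable $L$ of Lemma~\ref{lem:distill}
and independent randomness. Given the announcements, the discarded samples are
independent of the kept ones. By the law of large numbers, running a protocol for
$(A,B,L)$ on the kept samples gives the stated rate.
\end{proof}

\section{Sources that yield no key}\label{sec:no}

We now work towards~\eqref{eq:ln} for $J=(W,\sigma)$. Fix $\nu$ of full support
on $\mathcal T$ and a function $\phi(T)$. Throughout this section, $T$ is drawn
from $\nu$, and the other variables have the same conditional law given $T$ as in
the source. In particular, \eqref{eq:postW} and~\eqref{eq:postsigma} still hold.

Conditioning on $w$ means conditioning on $W=w$, and conditioning on $p$ means
conditioning on $\Pi=p$. Write $\nu_w$, $\nu_p$ and $\nu_{wp}$ for the
probabilities of these events and of their intersection. Put
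$\mu_w=\E[\phi\mid w]$ and $\mu_{wp}=\E[\phi\mid w,p]$. Sums over $(w,p)$ range
over $p\in N_w\times N_w$, where $\nu_{wp}>0$.

\subsection{The quantities to be compared}

For a random variable $U$, let
\[
\cI(U)=\E\bigl[(\E[\phi\mid W,U]-\mu_W)^2\bigr].
\]
Then $\E[\E(\phi\mid W,U)^2]=\E[\mu_W^2]+\cI(U)$. Both $J$ and $Z$ contain $W$,
so~\eqref{eq:ln} is equivalent to $\cI(\sigma)\le\cI(Z)$. A function of a sign is
affine. Hence, for a sign $\tau$ that is not constant given any $w$,
\begin{equation}\label{eq:sign}
\cI(\tau)=\sum_w\nu_w\frac{\Cov(\phi,\tau\mid w)^2}{\Var(\tau\mid w)}.
\end{equation}

Put $M=\cI(\Pi)$, $R=\cI(\Pi,X)$ and $V=\cI(T)$, and let $Q$ be the value of
$\cI$ on Alice's test. Put also
\[
g_w=\sqrt{\nu_w}\,\Cov(\phi,a_w\mid w),\qquad G=\sum_wg_w^2 .
\]
Primes denote the same quantities for Bob. Eve's mode is independent and is known
to her, so
\begin{equation}\label{eq:eve}
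\cI(Z)=\tfrac14(M+Q+Q')+\eps(R+R')+\xi V .
\end{equation}

\begin{lemma}\label{lem:sigma}
Let $\kappa=2\beta^2/(1-\beta^2)^2$. Then $\cI(\sigma)\le\kappa\,(G+G')$.
\end{lemma}

\begin{proof}
By~\eqref{eq:postsigma},
\[
\sqrt{\nu_w}\,\Cov(\phi,\sigma\mid w)=\frac{\beta\,(g_w+g'_w)}{1+\beta^2},\qquad
\Var(\sigma\mid w)\ge1-\frac{4\beta^2}{(1+\beta^2)^2}
=\frac{(1-\beta^2)^2}{(1+\beta^2)^2}.
\]
Substitute in~\eqref{eq:sign}, and use $(g_w+g'_w)^2\le2g_w^2+2g_w'^2$.
\end{proof}

\subsection{The gap}

The inequality $G\le R$ holds on every instance. The next lemma shows that, on a
no-instance, near equality is possible only if Eve gains from one of her other
modes.

\begin{lemma}\label{lem:gap}
There is an absolute rational constant $c\in(0,1)$ such that, on every
no-instance,
\[
G\le(1-c)R+Q+M+\beta^4V .
\]
The same inequality holds with $G',R',Q'$ in place of $G,R,Q$.
\end{lemma}

\begin{proof}
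By symmetry it suffices to treat Alice.

\smallskip\noindent\emph{Step 1: the difference $R-G$.}
For $p=(s,s')\in N_w\times N_w$, define a vector $u_{wp}\in\R^s$ and a number
$r_{wp}\ge0$ by
\[
u_{wp}=\sqrt{\nu_{wp}}\;\E\bigl[(\phi-\mu_w)\,a\mid w,p\bigr],\qquad
r_{wp}^2=\nu_{wp}\,\E\bigl[(\E[\phi\mid W,\Pi,X]-\mu_w)^2\mid w,p\bigr].
\]
Let $y_{wp}=u_{wp}(w)$ be the coordinate of $u_{wp}$ at $w$, and let
$\theta_{wp}=\sqrt{\nu_{wp}/\nu_w}$.

The vector $a$ is a function of $X$, so $\phi$ can be replaced by
$\E[\phi\mid W,\Pi,X]$ in the definition of $u_{wp}$. Since $\|a\|_s=1$, the
triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:ur}
|y_{wp}|\le\|u_{wp}\|_s\le r_{wp}.
\end{equation}
Moreover $R=\sum_{w,p}r_{wp}^2$, $\sum_p\theta_{wp}^2=1$ and
$g_w=\sum_p\theta_{wp}y_{wp}$. Therefore
\begin{equation}\label{eq:D}
D:=R-G=\sum_{w,p}\bigl(r_{wp}^2-y_{wp}^2\bigr)
+\sum_{w,p}\bigl(y_{wp}-\theta_{wp}g_w\bigr)^2 ,
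\end{equation}
and every term on the right is nonnegative.

\smallskip\noindent\emph{Step 2: agreement within a rectangle.}
If the position chosen for Alice's test is $p$, its sign satisfies
\[
\sqrt{\nu_w}\,\Cov(\phi,\tau\mid w)=\theta_{wp}y_{wp}-g_w/d_w^2 .
\]
The variance of $\tau$ is at most one. Averaging~\eqref{eq:sign} over the choice
of $p$ gives
\begin{equation}\label{eq:Q}
Q\ge\sum_{w,p}d_w^{-2}\bigl(\theta_{wp}y_{wp}-g_w/d_w^2\bigr)^2 .
\end{equation}
Fix $(w,p)$, drop the subscripts, and put $e_1=y-\theta g$ and
$e_2=\theta y-g/d^2$. Then $(\theta^2-d^{-2})g=e_2-\theta e_1$. Dividing by
$\theta+1/d$ gives $|(\theta-1/d)g|\le d|e_2|+|e_1|$, and hence
\[
|y-g/d|\le2|e_1|+d|e_2| .
\]
Define $x_w=g_w/d_w$. By~\eqref{eq:D} and~\eqref{eq:Q},
\begin{equation}\label{eq:agree}
\sum_{w,p}(y_{wp}-x_w)^2\lesssim D+Q .
\end{equation}

\smallskip\noindent\emph{Step 3: agreement between overlapping rectangles.}
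Fix a diagonal position $p=(s,s)$. We show that $u_{wp}$ hardly depends on the
node $w\in s$. Let $\psi=\phi-\E[\phi\mid p]$ and
$h_p=\Var(\phi\mid p)^{1/2}$.

By~\eqref{eq:postW}, $\Pr(W=w\mid T)=(1+O(\beta^2))/|s|$ at this position, and
this probability is bounded below by an absolute constant. It follows that
$\nu_{wp}=(1+O(\beta^2))\,\nu_p/|s|$. It also follows that the law of $T$ given
$(w,p)$ has a density $f=1+O(\beta^2)$ with respect to its law given $p$. Since
$\E[\psi\mid p]=0$ and $\E[\,|\psi|\mid p]\le h_p$, for each $v\in s$ we have
\begin{align*}
\Cov(\phi,a_v\mid w,p)
&=\E[f\psi a_v\mid p]-\E[f\psi\mid p]\,\E[fa_v\mid p]\\
&=\Cov(\phi,a_v\mid p)+O(\beta^2h_p).
\end{align*}
On the other hand,
\[
u_{wp}(v)=\sqrt{\nu_{wp}}\,\Bigl(\Cov(\phi,a_v\mid w,p)
+(\mu_{wp}-\mu_w)\,\E[a_v\mid w,p]\Bigr).
\]
Using $|\Cov(\phi,a_v\mid p)|\le h_p$, we obtain
\begin{equation}\label{eq:common}
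u_{wp}(v)=\sqrt{\nu_p/|s|}\;\Cov(\phi,a_v\mid p)
+O\Bigl(\sqrt{\nu_{wp}}\,|\mu_{wp}-\mu_w|+\beta^2\sqrt{\nu_p}\,h_p\Bigr).
\end{equation}
The first term does not depend on $w$.

We sum the squares of the error terms. By definition,
$\sum_{w,p}\nu_{wp}(\mu_{wp}-\mu_w)^2=M$. Next, the lower bound on
$\Pr(W=w\mid T)$ gives, for a diagonal $p=(s,s)$ and $w\in s$,
\[
\nu_ph_p^2\le\E\bigl[(\phi-\mu_w)^2\mathbf1_{\Pi=p}\bigr]
\lesssim\E\bigl[(\phi-\mu_w)^2\mathbf1_{W=w,\,\Pi=p}\bigr].
\]
So the sum of $\nu_ph_p^2$ over the diagonal positions is $\lesssim V$. Recall
that $u_{vp}(v)=y_{vp}$ and $|s|\le4$. Then~\eqref{eq:common} yields
\begin{equation}\label{eq:overlap}
\sum_{p=(s,s)}\ \sum_{v,w\in s}\bigl(u_{wp}(v)-y_{vp}\bigr)^2\lesssim M+\beta^4V .
\end{equation}

\smallskip\noindent\emph{Step 4: the defects of $x$.}
For a constraint $s$, let $p=(s,s)$, and let $w\in s$ minimize $|x_w|$. Put
$b_s=\bigl\|x|_s-u_{wp}\bigr\|_1$. By~\eqref{eq:ur},
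\[
\bigl\|x|_s\bigr\|_s\le r_{wp}+2b_s,\qquad|x_w|\ge|y_{wp}|-b_s .
\]
Hence $\df_s(x)\le(r_{wp}-|y_{wp}|)+3b_s$.

We have $(r_{wp}-|y_{wp}|)^2\le r_{wp}^2-y_{wp}^2$, and these terms sum to at
most $D$ by~\eqref{eq:D}. Also,
\[
b_s\le\sum_{v\in s}\bigl(|x_v-y_{vp}|+|y_{vp}-u_{wp}(v)|\bigr),
\]
so~\eqref{eq:agree} and~\eqref{eq:overlap} bound $\sum_sb_s^2$. Altogether,
\[
\sum_s\df_s(x)^2\lesssim D+Q+M+\beta^4V .
\]

Finally, $G=\sum_wd_w^2x_w^2\lesssim\sum_wx_w^2$. By Lemma~\ref{lem:robust},
there is an absolute positive integer $k$ such that
\[
G\le k\,(R-G+Q+M+\beta^4V).
\]
Solving for $G$ proves the lemma with $c=1/(k+1)$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be the constant of Lemma~\ref{lem:gap}, which does not depend on $\beta$,
$\eps$ or $\xi$. Put
\[
\eps=2\beta^2(1-c/2),\qquad\xi=\beta^4 .
\]
Fix a rational $\beta\in(0,1/4]$ so small that
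\[
\kappa\le\tfrac18,\qquad(1-c)\kappa\le\eps,\qquad2\eps+\xi\le\tfrac14,\qquad
2\eps(1+\beta^2)^2+4\xi<4\beta^2 .
\]
This is possible because $\kappa/(2\beta^2)\to1$ as $\beta\to0$. The three
parameters are now absolute constants. Given a formula, apply
Theorem~\ref{thm:feige} and construct the source $P$ of
Section~\ref{sec:construction}.

On a yes-instance, Lemmas~\ref{lem:distill} and~\ref{lem:yes} give
\[
S(P)\ge c_1:=S_0(\beta^2,\eps,\xi)/49>0,
\]
and $c_1$ does not depend on the formula.

On a no-instance, Lemmas~\ref{lem:sigma} and~\ref{lem:gap} and
equation~\eqref{eq:eve} give, for all $\nu$ and $\phi$,
\[
\cI(\sigma)\le(1-c)\kappa(R+R')+\kappa(Q+Q')+2\kappa M+2\kappa\beta^4V\le\cI(Z).
\]
Thus~\eqref{eq:ln} holds, and $C(P)=0$ by Lemma~\ref{lem:converse}.

The reduction outputs $P^{\otimes t}$, where $t$ is a fixed integer with
$tc_1\ge K$. This table has polynomial size. One sample of it consists of $t$
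samples of $P$, so $S(P^{\otimes t})\ge tS(P)$. A protocol with $n$ uses of the
product channel is a protocol with $tn$ uses of the original channel, so
$C(P^{\otimes t})\le tC(P)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
A multiplicative approximation distinguishes zero from a positive number. An
approximation with additive error less than $K/2$ distinguishes $0$ from a value
of at least $K$. This proves (a).

For (b), choose an integer $q$ with $q/(q+1)>1-\delta$. Let the table $P$ have
$N_0$ entries, and take $t=\lceil(\log N_0)^q\rceil$. The table $P^{\otimes t}$
has $N=N_0^t$ entries and can be constructed in quasi-polynomial time. Its two
rates are zero on a no-instance. On a yes-instance with $N_0$ large enough, they
are at least
\[
c_1t\ge c_1\bigl(\tfrac12\log N\bigr)^{q/(q+1)}>2(\log N)^{1-\delta}.
\]
An algorithm with error $(\log N)^{1-\delta}$ would therefore decide
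satisfiability in quasi-polynomial time.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

The bounds in~\eqref{eq:basic} can be evaluated in polynomial time.
Theorem~\ref{thm:main} shows that, unless $\mathrm P=\mathrm{NP}$, no bound with
this property stays within a constant of $S(P)$ on all sources. It also restricts
the shape of a possible formula. Suppose $S(P)$ were the minimum, over objects of
polynomial size, of a quantity that can be approximated in polynomial time. Then
unsatisfiable formulas would have short certificates, and NP would equal coNP.

We have made no attempt to estimate $c_1$. It is very small, and the degree of
the polynomial in Theorem~\ref{thm:main} grows with $K/c_1$. The following
questions remain.
\begin{enumerate}
\item \emph{Decidability.} Positivity of $S(P)$ can be confirmed by searching
through the multi-letter conditions of~\cite{OW,GGK}. We do not know whether it
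is decidable.
\item \emph{The optimal gap.} Is it NP-hard to distinguish $S(P)=0$ from
$S(P)=\Omega(\log N)$?
\end{enumerate}

\end{document}
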